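# A short proof of the Battle–Lemarié frame characterization of Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Haar proved that the half-integer shifts of a Battle–Lemarié wavelet of order $n$ characterize $B^s_{p,q}(\mathbb R)$ and $F^s_{p,q}(\mathbb R)$ for smoothness up to $n+1$. We give a short, direct proof. One Fourier division rewrites the coarse part of the wavelet expansion of a Littlewood–Paley kernel as a sum of half-shifted wavelets at a single scale. The classical maximal inequalities then finish the proof, and no previous wavelet characterization is needed. The argument covers the omitted case $F^s_{p,\infty}$, $1<p<\infty$, and the same identity gives the Sobolev endpoint.

## 1. Results

Fix $n\in\mathbb N_0$ and put $m=n+1$. Let $V_j$ be the space of $L_2(\mathbb R)$ functions that are polynomials of degree at most $n$ between consecutive points of $2^{-j}\mathbb Z$ and, if $n\ge1$, belong to $C^{n-1}$. These spaces increase and have dense union in $L_2$. Let $P_j$ be the orthogonal projection onto $V_j$.

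A *Battle–Lemarié system of order $n$* is a pair of real functions $\Psi,\psi$ with the following properties.

* The integer translates of $\Psi$ and of $\psi$ are orthonormal bases of $V_0$ and $V_1\ominus V_0$, respectively.
* Both functions decay exponentially, as do their derivatives of order at most $n-1$.
* $\int x^l\psi(x)\,dx=0$ for $0\le l\le n$.

Let $\mathcal B=B^{-m}_{\infty,1}(\mathbb R)$. Its pairing with splines is recalled in Section 3. For $j\ge0$ and $\mu\in\mathbb Z$, put
$$
\mathfrak s_{j,\mu}(f)=2^j\big|(f,\psi(2^j\cdot-\mu))\big|+2^j\big|(f,\psi(2^j\cdot-\mu-\tfrac12))\big|,
\qquad
\mathfrak s_{-1,\mu}(f)=|(f,\Psi(\cdot-\mu))|.
$$
Let $I_{j,\mu}=2^{-j}[\mu,\mu+1)$ for $j\ge0$, and let $I_{-1,\mu}=I_{0,\mu}$. The sequence quasi-norms are
$$
\|\mathfrak s\|_{b^s_{p,q}}=\Big\|\Big(2^{j(s-1/p)}\|\mathfrak s_{j,\cdot}\|_{\ell_p}\Big)_{j\ge-1}\Big\|_{\ell_q},
\qquad
\|\mathfrak s\|_{f^s_{p,q}}=\Big\|\Big(2^{js}\sum_\mu \mathfrak s_{j,\mu}1_{I_{j,\mu}}\Big)_{j\ge-1}\Big\|_{L_p(\ell_q)}.
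$$

**Theorem 1.** *Let $0<p,q\le\infty$.*

1. *If $1/p-m<s<m$, then $B^s_{p,q}$ consists of those $f\in\mathcal B$ with $\|\mathfrak s(f)\|_{b^s_{p,q}}<\infty$, and this is an equivalent quasi-norm.*
2. *If $p<\infty$ and $\max(1/p,1/q)-m<s<m$, then $F^s_{p,q}$ consists of those $f\in\mathcal B$ with $\|\mathfrak s(f)\|_{f^s_{p,q}}<\infty$, and this is an equivalent quasi-norm.*

For the endpoint, let $\mathcal S_r$ be the space of $C^r$ functions whose derivatives of orders $0,\dots,r$ decrease rapidly. When $v^{(m)}$ is a measure, $\|v^{(m)}\|_1$ denotes its total variation.

**Theorem 2.** *Let $1\le p\le\infty$. Suppose that $f\in\mathcal B$, or that $n\ge1$ and $f\in\mathcal S_{n-1}'$. Put $N_j=2^{j(m-1/p)}\|\mathfrak s_{j,\cdot}(f)\|_{\ell_p}$. Then, with infinite values allowed,*
$$
\|f\|_p+\|f^{(m)}\|_p\approx\sup_{j\ge-1}N_j,
\qquad
\|f^{(m)}\|_p\lesssim\liminf_{j\to\infty}N_j .
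$$

### Previous work

Without oversampling, spline wavelets characterize these spaces in a smaller range (Triebel [T2, Theorems 2.46 and 2.49]). For $1<p,q<\infty$, Seeger–Ullrich [SU] and Srivastava [S] showed that this range is sharp for unconditional bases of $F^s_{p,q}$.

Garrigós, Seeger and Ullrich [GSU] proved Theorem 1 and the equivalence in Theorem 2 for $n=0$. Haar [H, Theorems 1.1 and 1.2] proved Theorem 1 for all $n$, except for $F^s_{p,\infty}$ with $1<p<\infty$. His lower limit $-1/p'-n$ equals $1/p-m$. He also proved the equivalence in Theorem 2 for $p>1$ and $f\in\mathcal S'_{n-1}$, and indicated one direction for $p=1$.

The proof in [H] is the only one I know for general $n$. To bound the norm of $f$ by its coefficients, it passes to $f^{(n+1)}$ and applies Triebel's spline characterization at the two orders $n$ and $2n+1$. It connects these two systems by the localization theorem of Ushakova and Ushakova [UU]. The endpoint also uses Paley–Wiener theory and multiresolution analysis of distributions.

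### What is new

The present proof uses none of those tools. They are replaced by Lemma 3 and integration by parts. Both directions and both scales of spaces then follow from one pair of pointwise inequalities.

The proof also gives the omitted case $F^s_{p,\infty}$, the endpoint for $p=1$ and for $f\in\mathcal B$, and the $\liminf$ bound. For $p\ge1$, that bound answers the question in [H, Section 1] about $s>n+1$ (Corollary 6).

The use of maximal functions follows the standard scheme of Peetre [P] and Frazier–Jawerth [FJ], as do [GSU] and [H]. Inequality (10) below appears in [H] with a longer proof. Expansions in twice oversampled spline frames were used by Gribonval and Nielsen [GN] for nonlinear approximation. Hur and Ron [HR] showed earlier that redundancy can enlarge the smoothness range of piecewise constant systems.

**Notation.** We use $\hat g(\xi)=\int g(x)e^{-ix\xi}dx$, $u_{[k]}(x)=2^ku(2^kx)$ and $x_{j,\nu}=2^{-j}\nu$. Implicit constants never depend on $f$, on the point $x$, or on scale and translation indices.

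## 2. The key identity

Put $\theta(x)=\psi(x/2)$ and index the frame by
$$
\theta_{0,\nu}=\Psi(\cdot-\nu),
\qquad
\theta_{j,\nu}=\theta(2^j\cdot-\nu)=\psi(2^{j-1}\cdot-\nu/2)\quad(j\ge1).
$$
Since $\theta\in V_0$, we have $\theta=\sum_l b_l\Psi(\cdot-l)$. The coefficients $b_l=\int\theta\,\Psi(\cdot-l)$ decay exponentially. Hence $E(\xi)=\sum_l b_le^{-il\xi}$ is real-analytic and not identically zero, and we can fix $\varepsilon>0$ such that
$$
E(\xi)\neq0\qquad\text{for }0<|\xi|\le\varepsilon .
$$

**Lemma 3.** *Let $k\ge1$, and let $g,H\in\mathcal S$ satisfy $\hat H(\xi)E(2^{-k}\xi)=\hat g(\xi)\hat\Psi(-2^{-k}\xi)$. Then*
$$
P_kg=\sum_\nu H(x_{k,\nu})\,\theta_{k,\nu}.
$$

*Proof.* By Fourier inversion, the hypothesis says that
$$
\int g(t+2^{-k}z)\Psi(z)\,dz=\sum_l b_lH(t-2^{-k}l)\qquad(t\in\mathbb R).
$$
At $t=x_{k,\mu}$, the left side is the coefficient of $\Psi(2^k\cdot-\mu)$ in $P_kg$. Substituting $\mu=\nu+l$ in an absolutely convergent double series gives
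$$
P_kg=\sum_\nu H(x_{k,\nu})\sum_l b_l\Psi(2^k\cdot-\nu-l)=\sum_\nu H(x_{k,\nu})\theta_{k,\nu}.\qquad\square
$$

This is where oversampling is needed: the sum contains odd as well as even $\nu$.

## 3. Preliminaries

### The spaces

Choose an even $\phi\in\mathcal S$ such that $\hat\phi$ equals $1$ on $[0,\varepsilon/2]$, decreases strictly on $[\varepsilon/2,\varepsilon]$, and vanishes beyond $\varepsilon$. Put $\hat\varphi(\xi)=\hat\phi(\xi)-\hat\phi(2\xi)$, which is supported in $\varepsilon/4\le|\xi|\le\varepsilon$. For $f\in\mathcal S'$ let
$$
f_0=\phi*f,\qquad f_k=\varphi_{[k]}*f\quad(k\ge1),
$$
so that $f=\sum_kf_k$ in $\mathcal S'$.

In the Besov case let $X=\ell_q(L_p)$ and $\tau=1/p$. In the Triebel–Lizorkin case let $X=L_p(\ell_q)$ and $\tau=\max(1/p,1/q)$. The quasi-norm of $f$ is $\|(2^{ks}f_k)_{k\ge0}\|_X$.

For $A>0$ and a sequence of functions $(u_k)$, write
$$
u_k^*(x)=\sup_y\frac{|u_k(y)|}{(1+2^k|x-y|)^A}.
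$$
Let $M$ be the uncentered Hardy–Littlewood maximal operator. We quote only the following textbook facts about these spaces.

* **(F1)** Different choices of $\varepsilon$ and $\phi$ give equivalent quasi-norms [R]. If $s>1/p-m$, both spaces embed in $\mathcal B$ [T1, 2.3.2 and 2.7.1].
* **(F2)** Peetre's inequality holds: $f_k^*\lesssim\big(M|f_k|^{1/A}\big)^A$ ([P], [T1, 1.3–1.4]). We use it only for $f\in\mathcal B$, in which case each $f_k$ is bounded.
* **(F3)** If $A>\tau$, the map $(u_k)\mapsto\big((M|u_k|^{1/A})^A\big)$ is bounded on $X$. This is the Hardy–Littlewood or Fefferman–Stein inequality [FS].

Choose $\eta,\omega\in\mathcal S$ with $\hat\eta=(i\xi)^m$ on $[-\varepsilon,\varepsilon]$ and $\hat\omega=(i\xi)^{-m}$ on $\operatorname{supp}\hat\varphi$. Then
$$
f_k^{(m)}=2^{km}\,\eta_{[k]}*f_k\quad(k\ge0),
\qquad
f_k=2^{-km}(\omega_{[k]}*f_k)^{(m)}\quad(k\ge1).
\tag{1}
$$

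### Integrating the wavelet

By the vanishing moments,
$$
\rho(x):=\frac1{n!}\int_{-\infty}^x(x-y)^n\theta(y)\,dy=-\frac1{n!}\int_x^\infty(x-y)^n\theta(y)\,dy .
$$
Thus $\rho^{(m)}=\theta$, and $\rho,\dots,\rho^{(m)}$ decay exponentially. For $g\in\mathcal S$ and $j\ge1$, orthonormality and integration by parts give
$$
P_jg-P_{j-1}g=\sum_{\nu\text{ even}}a_{j,\nu}\theta_{j,\nu},
\qquad
a_{j,\nu}=2^{j-1}\!\int g\,\theta_{j,\nu}=\frac{(-2^{-j})^m}{2}\int g^{(m)}(x_{j,\nu}+2^{-j}z)\rho(z)\,dz .
\tag{2}
$$
Since $(1+|y+z|)^{-N}\le(1+|z|)^N(1+|y|)^{-N}$, it follows for $k\le j$ that
$$
|g^{(m)}|\le K(1+2^k|\cdot-x|)^{-N}
\quad\Longrightarrow\quad
|a_{j,\nu}|\le C_NK\,2^{-jm}(1+2^k|x_{j,\nu}-x|)^{-N}.
\tag{3}
$$

### Differentiating a spline

If $v\in V_j$, then $v^{(m)}$ is a sum of point masses at the knots $t\in2^{-j}\mathbb Z$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$. For any $g\in\mathcal S$, testing $v^{(m)}=g^{(m)}+(v-g)^{(m)}$ against $\zeta(2^j(\cdot-t))$ gives
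$$
|v^{(m)}(\{t\})|\lesssim\int_{|y-t|<2^{-j}}\big(|g^{(m)}|+2^{jm}|v-g|\big)\,dy .
\tag{4}
$$
Taking $g=0$ shows that the masses of $\Psi^{(m)}$ and $\theta^{(m)}$ decay exponentially.

### The pairing

Let $\mathcal V$ be the space of $v\in L_1$ for which $v^{(m)}$ is a finite measure, with norm $\|v\|_1+\|v^{(m)}\|_1$. It contains every $\theta_{j,\nu}$. For $f\in\mathcal B$ and $v\in\mathcal V$, put
$$
(f,v)=\sum_{k\ge0}\int f_kv .
$$
By (1), the $k$th term is $O(2^{-km}\|f_k\|_\infty\|v\|_{\mathcal V})$, and these bounds are summable by the definition of $\mathcal B$. So $(f,\cdot)$ is bounded on $\mathcal V$. Dominated convergence also gives, for $v_J,v\in\mathcal V$,
$$
v_J\to v\text{ in }L_1,\quad \sup_J\|v_J\|_{\mathcal V}<\infty
\quad\Longrightarrow\quad (f,v_J)\to(f,v).
\tag{5}
$$

This is the pairing used in [H, Section 2.5]. Indeed, the series there satisfies (5) for the same reason, and the two agree on $\mathcal S$. By mollification and truncation, every $v\in\mathcal V$ is a limit of Schwartz functions as in (5).

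**Lemma 4.** *Let $f\in\mathcal B$ and $g\in\mathcal S$. Then $(f,P_Jg)\to(f,g)$ as $J\to\infty$. Moreover, $f$ may be applied term by term to any series $\sum_\nu\alpha_\nu\theta_{j,\nu}$ with rapidly decreasing coefficients.*

*Proof.* By (2) and (3) with $k=0$ and $x=0$, we have $\|P_jg-P_{j-1}g\|_1\le C_g2^{-jm}$. Since $P_Jg\to g$ in $L_2$, this gives $\|g-P_Jg\|_1\le C_g2^{-Jm}$. Summing (4) over the knots, with $v=P_Jg$, shows that $(P_Jg)$ is bounded in $\mathcal V$. Now apply (5). The series in the second assertion converges absolutely in $\mathcal V$. $\square$

## 4. Proof of Theorem 1

For $j\ge0$ define the step function
$$
c_j=\sum_\mu\mathfrak s_{j-1,\mu}(f)\,1_{I_{j-1,\mu}} .
$$
The coefficient quasi-norm in Theorem 1 is equivalent to $\|(2^{js}c_j)_{j\ge0}\|_X$. By (F1), it therefore suffices to prove
$$
\|(2^{ks}f_k)\|_X\approx\|(2^{js}c_j)\|_X\qquad(f\in\mathcal B).
\tag{6}
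$$
Directly from the definition, $c_j$ is constant on each $I_{j,\nu}$, and
$$
|(f,\theta_{j,\nu})|\le2\int_{I_{j,\nu}}c_j,
\qquad
c_j(x)\le\max_{|2^jx-\nu|\le2}2^j|(f,\theta_{j,\nu})| .
\tag{7}
$$

**Proposition 5.** *Let $A>0$, $w(y)=(1+|y|)^{-A-2}$ and $f\in\mathcal B$. Then, pointwise,*
$$
|f_k|\lesssim\sum_{j\ge k}2^{-m(j-k)}\,w_{[k]}*c_j,
\tag{8}
$$
$$
|f_k|\lesssim\sum_{j\ge k}2^{(A-m)(j-k)}c_j^*,
\tag{9}
$$
$$
c_j\lesssim\sum_{k<j}2^{-m(j-k)}f_k^*+\sum_{k\ge j}2^{(A-m)(k-j)}f_k^* .
\tag{10}
$$

*Proof of (8) and (9).* Fix $x$ and $k$. Then $f_k(x)=(f,g)$, where $g=\varphi_{[k]}(\cdot-x)$ if $k\ge1$ and $g=\phi(\cdot-x)$ if $k=0$. By Lemma 4,
$$
f_k(x)=(f,P_kg)+\sum_{j>k}(f,P_jg-P_{j-1}g).
$$

Since $E$ has no zero on $\operatorname{supp}\hat\varphi$, the function $\hat h(\xi)=\hat\varphi(\xi)\hat\Psi(-\xi)/E(\xi)$ belongs to $C_c^\infty$. So $h\in\mathcal S$, and for $k\ge1$ Lemma 3 gives
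$$
P_kg=\sum_\nu h_{[k]}(x_{k,\nu}-x)\,\theta_{k,\nu}.
$$
For $k=0$ the same formula holds with $\hat h(\xi)=\hat\phi(\xi)\hat\Psi(-\xi)$, because it is then the orthonormal expansion of $P_0g$.

For the terms with $j>k$, use (2), (3) and the bound $|g^{(m)}|\lesssim2^{km}w_{[k]}(\cdot-x)$. Altogether,
$$
|f_k(x)|\lesssim\sum_{j\ge k}2^{-m(j-k)}\sum_\nu w_{[k]}(x_{j,\nu}-x)\,|(f,\theta_{j,\nu})| .
$$
For $j\ge k$, the values of $w_{[k]}(\cdot-x)$ on $I_{j,\nu}$ are comparable to each other, so (7) gives (8). Inserting
$$
c_j(y)\le2^{A(j-k)}(1+2^k|x-y|)^Ac_j^*(x)
$$
into (8) gives (9).

*Proof of (10).* Fix $x,j,\nu$ with $|2^jx-\nu|\le2$, and put $y_z=x_{j,\nu}+2^{-j}z$. Let $v=\theta$ if $j\ge1$ and $v=\Psi$ if $j=0$. Then
$$
2^j(f,\theta_{j,\nu})=\sum_{k\ge0}T_k,\qquad T_k=\int f_k(y_z)v(z)\,dz .
$$
Leave $T_j$ as it is. In the other terms, integrate by parts $m$ times and use (1):
$$
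T_k=(-1)^m2^{-m|j-k|}\times
\begin{cases}
\displaystyle\int(\eta_{[k]}*f_k)(y_z)\,\rho(z)\,dz,&k<j,\\[2mm]
\displaystyle\int(\omega_{[k]}*f_k)(y_z)\,v^{(m)}(dz),&k>j.
\end{cases}
$$
If $u$ is any of $f_k$, $\eta_{[k]}*f_k$ and $\omega_{[k]}*f_k$, then the definition of $f_k^*$ gives
$$
|u(y_z)|\lesssim(1+2^k|x-y_z|)^Af_k^*(x)\le2^{A\max(k-j,0)}(3+|z|)^Af_k^*(x).
$$
The weight $(3+|z|)^A$ is integrable against $|v|$, $|\rho|$ and $|v^{(m)}|$, since all three decay exponentially. Summing over $k$ and using (7) proves (10). $\square$

*Proof of (6).* The hypothesis is $\tau-m<s<m$. Choose $A$ with $\tau<A<s+m$, and put $\delta=\min(m-s,\,s+m-A)>0$. Then (9) and (10) give
$$
2^{ks}|f_k|\lesssim\sum_j2^{-\delta|j-k|}\,2^{js}c_j^*,
\qquad
2^{js}c_j\lesssim\sum_k2^{-\delta|j-k|}\,2^{ks}f_k^* .
$$
Convolution in the scale index with $(2^{-\delta|l|})_l$ is bounded on $X$, because $\|\cdot\|_X^{\min(1,p,q)}$ is subadditive. Hence
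$$
\|(2^{ks}f_k)\|_X\lesssim\|(2^{js}c_j^*)\|_X,
\qquad
\|(2^{js}c_j)\|_X\lesssim\|(2^{ks}f_k^*)\|_X .
$$

The star on $f_k$ is removed by (F2) and (F3). For $c_j$, let $y\in I_{j,\nu}$. The smallest interval containing $x$ and $I_{j,\nu}$ has length at most $2^{-j}+|x-y|$, so
$$
c_j(y)^{1/A}=2^j\int_{I_{j,\nu}}c_j^{1/A}\le(1+2^j|x-y|)\,M(c_j^{1/A})(x).
$$
Thus $c_j^*\le(Mc_j^{1/A})^A$, and (F3) removes this star as well. This proves (6) and Theorem 1. $\square$

## 5. Proof of Theorem 2

We keep the notation of Section 4, with $A=1$. Note that $N_{j-1}\approx2^{jm}\|c_j\|_p$.

Lemma 4 also holds for $f\in\mathcal S'_{n-1}$. Indeed, the series in that lemma converge in $\mathcal S_{n-1}$, and by (2) and (3) each $\mathcal S_{n-1}$ seminorm of $P_jg-P_{j-1}g$ is $O(2^{-jm}2^{j(n-1)})=O(4^{-j})$. Consequently (8) holds for these $f$ too.

**The bound for the coefficients.** Suppose $\|f\|_p+\|f^{(m)}\|_p<\infty$. The pairings are then ordinary integrals. Integration by parts with $\theta=\rho^{(m)}$, together with (7), gives
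$$
c_0\lesssim w*|f|,\qquad c_j\lesssim2^{-jm}\,w_{[j]}*|f^{(m)}|\quad(j\ge1).
$$
Young's inequality yields $\sup_jN_j\lesssim\|f\|_p+\|f^{(m)}\|_p$.

**The bound for $f$.** By (8) and Young's inequality, $\|f_k\|_p\lesssim2^{-km}\sup_jN_j$. Summing over $k$ gives $\|f\|_p\lesssim\sup_jN_j$.

**The bound for $f^{(m)}$.** We first check that $\int x^m\theta\neq0$. Take $u\in C_c^\infty(0,1)$ with $\int u=1$. Elements of $V_0$ are polynomials of degree less than $m$ on $(0,1)$, so $P_0u^{(m)}=0$. By (2) and (3), $u^{(m)}$ is therefore a series in the $\theta_{j,\nu}$ with $j\ge1$, converging absolutely in $L_1((1+|x|)^mdx)$. If $\int x^m\theta=0$, every term would annihilate $x^m$. This contradicts $\int x^mu^{(m)}=(-1)^mm!$.

Since $\hat\theta=E\hat\Psi$, it follows that $E$ vanishes at $0$ to order at most $m$. Hence
$$
\hat\kappa(\xi)=(i\xi)^m\hat\phi(\xi)\hat\Psi(-\xi)/E(\xi)
$$
defines a Schwartz function $\kappa$.

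Let $\hat g\in C_c^\infty$, and take $J\ge1$ so large that $\hat\phi(2^{-J}\cdot)=1$ on $\operatorname{supp}\hat g$. Lemma 3, applied to $g^{(m)}$, gives
$$
P_Jg^{(m)}=2^{Jm}\sum_\nu(\kappa_{[J]}*g)(x_{J,\nu})\,\theta_{J,\nu}.
$$
By (7) and the inequalities of Hölder and Young,
$$
|(f,P_Jg^{(m)})|\lesssim2^{Jm}\int c_J\,(w_{[J]}*|g|)\lesssim N_{J-1}\|g\|_{p'},
$$
with constants independent of $g$. Lemma 4 now gives
$$
|(f^{(m)},g)|\lesssim\Big(\liminf_{J\to\infty}N_J\Big)\|g\|_{p'} .
$$
Such $g$ are dense in $\mathcal S$. Duality with $L_{p'}$ for $p>1$, and with $C_0$ for $p=1$, yields $\|f^{(m)}\|_p\lesssim\liminf_JN_J$. $\square$

**Corollary 6.** *Let $f$ and $p$ be as in Theorem 2. Suppose $\|\mathfrak s(f)\|_{b^s_{p,q}}<\infty$, where either $s>m$, or $s=m$ and $q<\infty$. Then $f$ is constant, and $f=0$ if $p<\infty$.*

*Proof.* The $N_j$ are bounded and tend to $0$. By Theorem 2, $f\in L_p$ and $f^{(m)}=0$. So $f$ is a polynomial in $L_p$. $\square$
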